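\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}[subsection]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathbb{T}}
\def\d{\mathrm{d}}
\def\cp{\mathbf{c}}
\def\eps{\varepsilon}
\def\ale{\mathrm{ALE}}
\def\lpm{\mathrm{LPM}}
\def\rdown#1{\lfloor #1 \rfloor}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof that strongly concentrated aggregation\\ converges to the Laplacian path model}
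\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	Higgs proved that the \emph{aggregate Loewner evolution} (ALE)
	with $\eta>1$ and very weak regularisation,
	started from $k$ radial slits,
	converges in the small-particle limit to the
	\emph{Laplacian path model} of Carleson and Makarov.
	We give a short, self-contained proof
	which compares the two models directly.

	We divide the derivative of the cluster map by a sine which vanishes at one tip,
	and follow the quotient along the backward Loewner flow.
	The resulting equation has no singularity at that tip.
	It shows both that particles land near the tips
	and that the weights of the tips are Lipschitz functions of the past growth,
	after which the inequalities of Doob and Gr\"onwall finish the proof.
	The argument allows a wider range of regularisations than the original one,
	and gives an error of order $\cp^{1/2}$ for particles of capacity $\cp$.
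\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a random and a deterministic model of planar growth.
In the aggregate Loewner evolution (ALE) of Sola, Turner and Viklund \cite{stv},
small slits are attached to a cluster one at a time,
at places chosen using a power of the density of harmonic measure.
In the Laplacian path model (LPM) of Carleson and Makarov \cite{lpm},
finitely many curves grow continuously,
each in the direction of the hyperbolic geodesic from its tip to $\infty$,
and compete for harmonic measure.

Higgs \cite{higgs} showed that the second model is a scaling limit of the first.
There are two difficulties.
An ALE particle never lands exactly on a tip,
so it leaves behind a small spur which might attract later particles.
Also, the growth rates in the LPM are second derivatives of a conformal map
at the very points where Loewner's equation is singular,
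so their stability does not follow from the usual continuity theorems.

We deal with both difficulties using one identity, \eqref{eq:G} below.
The only external inputs are textbook facts about Loewner's equation,
Schwarz reflection, differential equations and probability.

\section{Preliminaries}

\subsection{Loewner's equation}

Let $\T$ be the unit circle and $\Delta=\{|z|>1\}\cup\{\infty\}$.
Throughout we fix $T>0$, $\eta>1$ and a union of radial slits
\[
	K_0=\bigcup_{j=1}^k e^{i\omega_j}(1,1+d_j],
\]
where $d_j>0$ and the $\omega_j\in[0,2\pi)$ are distinct.
Let $\Phi_0:\Delta\to\Delta\setminus K_0$ be the conformal map with
$\Phi_0(z)=e^{c_0}z+O(1)$ at $\infty$, where $c_0\in\R$.
Let $e^{i\phi^j_0}$ be the preimage of the $j$th tip.

\begin{definition}
	Let $(\mu_t)_{t\in[0,T]}$ be a measurable family of probability measures
	on $\T\cong\R/2\pi\Z$.
	The maps \emph{driven by} $(\mu_t)$ are the solution, started from $\Phi_0$, of
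	\begin{equation}
		\label{eq:loewner}
		\frac{\partial}{\partial t}\Phi_t(z)
		=z\Phi_t'(z)\int\frac{z+e^{i\theta}}{z-e^{i\theta}}\,\d\mu_t(\theta).
	\end{equation}
	The \emph{cluster} at time $t$ is the complement of $\Phi_t(\Delta)$.
\end{definition}

We use logarithmic coordinates.
For $w=a-ib$ with \emph{height} $b>0$, put
\[
	\Psi_t(w)=\Phi_t(e^{iw}),\qquad v(w)=\cot(w/2).
\]
Then \eqref{eq:loewner} reads
$\partial_t\Psi_t(w)=-\Psi_t'(w)\int v(w-\theta)\,\d\mu_t(\theta)$.
It is standard \cite[Chapter 4]{lawler} that $\Phi_t$ is conformal,
that $\Phi_t(z)=e^{c_0+t}z+O(1)$,
and that the solution is given by the \emph{backward flow}:
for every $w_t$ of positive height,
\begin{equation}
	\label{eq:flow}
	\Psi_t(w_t)=\Psi_s(w_s)\quad(0\le s\le t),
	\qquad\text{where}\quad
	\dot w_s=\int v(w_s-\theta)\,\d\mu_s(\theta).
\end{equation}

We regard $(\mu_t)$ as the probability measure
$\mu=T^{-1}\d\mu_t(\theta)\,\d t$ on $\T\times[0,T]$.
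Weak convergence of such measures is metrised by
\[
	d_{\mathrm{BW}}(\mu,\nu)
	=\sup\left\{\left|\int\varphi\,\d\mu-\int\varphi\,\d\nu\right|
	:\|\varphi\|_\infty+\|\varphi\|_{\mathrm{Lip}}\le1\right\},
\]
see \cite[Theorem 11.3.3]{dudley}.
Clusters converge in the Carath\'eodory topology
when their maps converge locally uniformly.

\subsection{Aggregate Loewner evolution}

For $\cp>0$, let $f^{\theta,\cp}$ be the conformal map from $\Delta$
onto $\Delta$ minus a radial slit at $e^{i\theta}$
such that $f^{\theta,\cp}(z)=e^{\cp}z+O(1)$ at $\infty$.

\begin{definition}
	Let $\sigma>0$. The ALE$(0,\eta,\sigma)$ started from $K_0$ is the sequence
	\[
		\Phi^{\ale}_{n\cp}=\Phi_0\circ f^{\theta_1,\cp}\circ\dots\circ f^{\theta_n,\cp},
	\]
	where, given $\mathcal F_n=\sigma(\theta_1,\dots,\theta_n)$,
	the angle $\theta_{n+1}$ has density proportional to
	$|(\Phi^{\ale}_{n\cp})'(e^{\sigma+i\theta})|^{-\eta}$,
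	or equivalently to $|(\Psi^{\ale}_{n\cp})'(\theta-i\sigma)|^{-\eta}$.
\end{definition}

The first parameter, $\alpha=0$, says that all particles have capacity $\cp$.
These maps are driven by $\mu^{\ale}_t=\delta_{\theta_{\rdown{t/\cp}+1}}$,
which defines $\Phi^{\ale}_t$ and the cluster $K^{\ale}_t$ for all $t$.

\begin{remark}
	The ALE generalises the model of Hastings and Levitov \cite{hl}.
	For $\eta>1$ and small enough $\sigma$, it is shown in \cite{stv}
	that the ALE started from a disc grows a single straight slit in the limit.
\end{remark}

\subsection{Laplacian path model}

We first define geodesic growth with arbitrary weights.

\begin{definition}
	Let $p_t=(p^1_t,\dots,p^k_t)$ be a probability vector
	depending measurably on $t\in[0,T]$.
	The \emph{geodesic chain} with weights $p$ is driven by
	$\mu_t=\sum_l p^l_t\delta_{\phi^l_t}$,
	where the angles start from $\phi^1_0,\dots,\phi^k_0$ and solve
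	\begin{equation}
		\label{eq:phi}
		\dot\phi^j_t=\sum_{l\ne j}p^l_t\,v(\phi^j_t-\phi^l_t).
	\end{equation}
\end{definition}

\begin{definition}
	\label{def:lpm}
	The LPM with parameter $\eta$ is the geodesic chain whose weights satisfy
	\begin{equation}
		\label{eq:lpm}
		p^j_t=\frac{|\Phi_t''(e^{i\phi^j_t})|^{-\eta}}
		{\sum_l|\Phi_t''(e^{i\phi^l_t})|^{-\eta}},
		\qquad\text{where}\quad
		|\Phi_t''(e^{i\phi^j_t})|=\lim_{R\downarrow1}\frac{|\Phi_t'(Re^{i\phi^j_t})|}{R-1}.
	\end{equation}
	We write $\mu^{\lpm}_t$, $\Phi^{\lpm}_t$ and $K^{\lpm}_t$
	for its driving measure, map and cluster.
\end{definition}

\begin{remark}
	This is the model considered in \cite{higgs}, with the same convention for $\eta$.
	The points $e^{i\phi^j_t}$ are the preimages of the tips,
	and \eqref{eq:phi} is the condition that the tips grow along geodesics.
	It is \cite[equation (2.7)]{lpm},
	as used in the proof of \cite[Proposition 5.5]{higgs},
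	written in terms of angles.
\end{remark}

Growth with constant weights was studied by Selander \cite{selander},
and the stability of stationary configurations by Carleson and Makarov \cite{lpm}.
We need no earlier results on the LPM:
its existence and uniqueness follow from our estimates (Corollary~\ref{cor:wellposed}).

\subsection{Main result}

\begin{theorem}
	\label{thm:main}
	Let $\eta>1$ and $\gamma>4+\frac{2}{\eta-1}$,
	so that $\kappa:=\frac12(\gamma-4)(\eta-1)-1$ is positive.
	Start the ALE$(0,\eta,\sigma)$ with $0<\sigma\le\cp^\gamma$,
	and the LPM with parameter $\eta$, from $K_0$.
	There is a constant $A=A(K_0,T,\eta)$ such that,
	for all sufficiently small $\cp$ and all $\lambda>0$,
	\begin{equation}
		\label{eq:main}
		\P\left[d_{\mathrm{BW}}(\mu^{\ale},\mu^{\lpm})>\lambda\cp^{1/2}\right]
		\le A(\lambda^{-2}+\cp^\kappa).
	\end{equation}
	For each $R>1$ the same bound, with $A$ depending also on $R$, holds with
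	\[
		\sup_{t\le T}\,\sup_{|z|\ge R}|\Phi^{\ale}_t(z)-\Phi^{\lpm}_t(z)|
	\]
	in place of $d_{\mathrm{BW}}(\mu^{\ale},\mu^{\lpm})$.

	In particular, as $\cp\to0$, we have $\mu^{\ale}\to\mu^{\lpm}$
	as measures on $\T\times[0,T]$
	and $K^{\ale}_T\to K^{\lpm}_T$ in the Carath\'eodory topology,
	in probability and hence in distribution.
\end{theorem}

\begin{remark}
	The main theorem of \cite{higgs} is the last assertion,
	for $\sigma=\cp^\gamma$ and $\gamma=\max\big(\frac{2(\eta+2)}{\eta-1},8\big)$.
	This value is allowed for every $\eta>1$, since it is at least
	$\frac13\cdot\frac{2(\eta+2)}{\eta-1}+\frac23\cdot8=6+\frac2{\eta-1}$.
\end{remark}

The proof in \cite{higgs}, which is the only earlier one we know,
passes through two intermediate random models.
It couples them to the ALE using a perturbation lemma from \cite{stv}
and a case analysis of the orbits of boundary points.
It then controls the tip weights by martingale estimates along the backward flow,
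conditioned on the recent history of each tip.

We use no intermediate random model,
and all our estimates on the flow are deterministic.
Section~\ref{sec:tools} derives the identity \eqref{eq:G}.
In Section~\ref{sec:regularisation} we apply it to whichever tip is nearest,
and find that the spurs are invisible at height $\sigma$.
In Section~\ref{sec:lipschitz} we apply it to a fixed tip,
and find that the weight of this tip is a Lipschitz function of the
\emph{integrated} weights $s\mapsto\int_0^sp_r\,\d r$.
The only martingales needed, in Section~\ref{sec:proof},
are therefore the centred counts of particles on the $k$ arms.

\begin{remark}
	Several ingredients have antecedents.
	Higgs \cite[Lemma 5.8]{higgs}, following \cite[Section 4.2]{lpm},
	cancels a non-integrable singularity by multiplying a second derivative of the flow
	by the displacement from the driving point.
	Our quotient is a variant of this device
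	which is defined away from the tips and cancels the singularity completely.
	Squaring the displacement in order to start the backward flow at its singular point
	is done by Shekhar, Tran and Wang \cite{stw},
	and cone estimates like Lemma~\ref{lem:cone}(a) are familiar for a single slit
	\cite{rtz,wong}.
	The last step is the usual fluid limit argument \cite{dn},
	which \cite{higgs} applies to the tip preimages.
\end{remark}

\section{Analytic tools}
\label{sec:tools}

\begin{remark}
	Constants, including implied ones, depend only on $K_0$, $T$ and $\eta$.
	The value of $A\in(0,\infty)$ may vary between occurrences,
	and $\cp$ is always sufficiently small.
	Differential equations are meant in the integrated sense.
	A bar never denotes complex conjugation.
\end{remark}

Write $\|u\|=\operatorname{dist}(u,2\pi\Z)$ for $u\in\C$. If $u=a-ib$ then
\begin{equation}
	\label{eq:cot}
	|\sin\tfrac u2|^2=\sin^2\tfrac a2+\sinh^2\tfrac b2,
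	\qquad
	v(u)=\frac{\sin a+i\sinh b}{2|\sin\frac u2|^2}.
\end{equation}
Thus $|\sin\frac u2|\asymp\|u\|$ for bounded $b$,
and $|v(u)|\le\coth\frac b2$ for $b>0$.
We also use $v'=-\frac12(1+v^2)$ and the addition formulae
\begin{align}
	\label{eq:cot-add}
	v(u_1-u_2)\big(v(u_2)-v(u_1)\big)&=1+v(u_1)v(u_2),\\
	\label{eq:sin-add}
	\sin^2\tfrac{u_1}2-\sin^2\tfrac{u_2}2&=\sin\tfrac{u_1-u_2}2\,\sin\tfrac{u_1+u_2}2 .
\end{align}
The height $b_s$ of a solution of \eqref{eq:flow} satisfies
$0\le-\dot b_s\le\coth(b_s/2)$.
So it is decreasing in $s$, and $\cosh(b_s/2)\le e^{T/2}\cosh(b_t/2)$, which gives
\begin{equation}
	\label{eq:height}
	b_t\le b_s\le b_t+T+2\qquad(0\le s\le t\le T).
\end{equation}

\subsection{Chains}

As long as its particles land near the tips,
the ALE is a geodesic chain with small jumps.

\begin{definition}
	Let $D=\cp^2\sqrt\sigma$, and note that $\sigma\le D\le\cp^4$.
	We give the ALE weights and left-continuous angles, started from $(\phi^j_0)$, as follows.
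	Suppose the angles are defined up to time $n\cp<T$.
	If $\|\theta_{n+1}-\phi^j_{n\cp}\|>D$ for all $j$, stop and set $\tau=n\cp$.
	Otherwise let the nearest angle $\phi^j$ jump, by at most $D$,
	to $\theta_{n+1}$ (mod $2\pi$),
	and then run \eqref{eq:phi} with $p^j=1$ until time $(n+1)\cp\wedge T$.
	Set $\tau=T$ if the construction never stops.

	A \emph{chain} is either a geodesic chain or the ALE on $[0,\tau]$.
	We put $J=0$ in the first case and $J=\cp^{1/2}$ in the second.
\end{definition}

The angle $\phi^j$ is constant while $p^j=1$.
So every chain is driven by $\sum_lp^l_t\delta_{\phi^l_t}$,
and its angles solve \eqref{eq:phi} apart from finitely many jumps.
These have total size at most $J$, because $(T/\cp+1)D\le\cp^{1/2}$.

\begin{lemma}
	\label{lem:separation}
	There is a constant $L\in(0,1]$ such that $\|\phi^j_t-\phi^l_t\|\ge L$
	for every chain, all $t$ and all $j\ne l$.
	In particular the angles never collide, and chains are well defined.
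\end{lemma}

\begin{proof}
	Label the angles in increasing order with $\phi^{j+k}=\phi^j+2\pi$,
	and work up to the first time two of them meet or cross;
	the bound will show that there is no such time.
	By downward induction on $m$ we find constants $L_m>0$ with
	$\phi^{j+m}-\phi^j\ge L_m$ for all $j$, starting from $L_k=2\pi$.

	Let $m<k$ and $x=\phi^{j+m}-\phi^j$, and suppose that $x\le L_{m+1}/2\le\pi$.
	The angles in the arc $[\phi^j,\phi^{j+m}]$ push its endpoints outwards,
	so their contribution to $\dot x$ is non-negative.
	The others are at distance at least $L_{m+1}/2$ from the arc,
	so by the mean value theorem they contribute at least $-Ax$.
	Thus $\dot x\ge-Ax$ whenever $x\le L_{m+1}/2$, and
	\[
		x_t\ge e^{-AT}\min(x_0,L_{m+1}/2)-J .
	\]
	For small $\cp$ this is bounded below by a positive constant $L_m$.
\end{proof}

\subsection{The backward flow seen from a tip}

\begin{definition}
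	For a chain and an index $j$, define
	\[
		G^j_t(w)=\log\frac{|\Psi_t'(w)|}{\big|2\sin\frac{w-\phi^j_t}{2}\big|}.
	\]
	A \emph{trajectory} is a solution $(w_s)_{0\le s\le t}$ of \eqref{eq:flow}
	whose final height lies in $(0,1]$.
	For the ALE we also require that $t\le\tau$ is a multiple of $\cp$
	and that the final height is $\sigma$.
	Given a trajectory and an index $j$, we write
	\[
		u_s=w_s-\phi^j_s=a_s-ib_s,\qquad y_s=\sin^2(u_s/2).
	\]
\end{definition}

By \eqref{eq:height}, trajectories have height at most $T+3$.
Note that
\begin{equation}
	\label{eq:g}
	g^j_t:=\lim_{\eps\downarrow0}G^j_t(\phi^j_t-i\eps)=\log|\Phi_t''(e^{i\phi^j_t})|
\end{equation}
whenever either side exists. So the LPM rule \eqref{eq:lpm} is $p_t=P(g_t)$, where
\[
	P^j(g)=\frac{e^{-\eta g^j}}{\sum_le^{-\eta g^l}}
\]
defines a Lipschitz map $P$ on $\R^k$.

\begin{lemma}
	\label{lem:identity}
	Along a trajectory, put $v_l=v(w_s-\phi^l_s)$ and $v_{jl}=v(\phi^j_s-\phi^l_s)$.
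	Between jumps,
	\begin{align}
		\label{eq:y}
		\dot y_s&=p^j_s(1-y_s)-\sum_{l\ne j}p^l_s\,y_s(1+v_lv_{jl}),\\
		\label{eq:G}
		\frac{\d}{\d s}G^j_s(w_s)
		&=\frac12p^j_s+\frac12\sum_{l\ne j}p^l_s\Re\big(2+v_l^2+v_lv_{jl}\big).
	\end{align}
	The jumps of $y_s$ and of $G^j_s(w_s)$ have total size at most $J$.
\end{lemma}

The point is that the singular quantity $v_j$ appears in neither equation.

\begin{proof}
	By \eqref{eq:flow} and \eqref{eq:phi},
	\begin{equation}
		\label{eq:u}
		\dot u_s=p^j_sv_j+\sum_{l\ne j}p^l_s(v_l-v_{jl}).
	\end{equation}
	By \eqref{eq:cot-add} we have $v_j(v_{jl}-v_l)=1+v_lv_{jl}$, so
	\begin{equation}
		\label{eq:logy}
		\frac{\dot y_s}{y_s}=v_j\dot u_s=p^j_sv_j^2-\sum_{l\ne j}p^l_s(1+v_lv_{jl}).
	\end{equation}
	Since $y_sv_j^2=1-y_s$, this is \eqref{eq:y}.
	Differentiating \eqref{eq:flow} with respect to $w_t$ shows that
	$\Psi_s'(w_s)\,\partial w_s/\partial w_t$ does not depend on $s$, and hence that
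	\[
		\frac{\d}{\d s}\log\Psi_s'(w_s)=-\sum_lp^l_s\,v'(w_s-\phi^l_s)
		=\frac12\sum_lp^l_s(1+v_l^2).
	\]
	Subtracting half of \eqref{eq:logy} and taking real parts gives \eqref{eq:G}.

	Now suppose the chain is the ALE and $\phi^j$ jumps at time $s<t$.
	The jump of $\sin(u/2)$, and hence that of $y$, is $O(D)$.
	On $(s,s+\cp]$ we have $\dot y=1-y$.
	Define $\beta\in(0,\pi)$ by $\sin^2(\beta/2)=1-e^{-\cp}$, so that $\beta\asymp\cp^{1/2}$.
	Then by \eqref{eq:sin-add},
	\[
		y_{s+}=e^{\cp}\big(y_{s+\cp}-\sin^2\tfrac\beta2\big)
		=e^{\cp}\sin\frac{u_{s+\cp}-\beta}2\,\sin\frac{u_{s+\cp}+\beta}2 .
	\]
	Both of $\|u_{s+\cp}\pm\beta\|$ are at least $\sigma$,
	and one of them is at least $\beta$.
	Therefore $|\sin(u_{s+}/2)|\ge\cp^{1/4}\sigma^{1/2}/A$.
	As $\Psi_s'(w_s)$ is continuous in $s$, the jump of $G^j_s(w_s)$ is at most
	$AD\cp^{-1/4}\sigma^{-1/2}=A\cp^{7/4}$.
	There are at most $T/\cp$ jumps, and $A\cp^{3/4}\le J$.
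\end{proof}

The next two lemmas control the initial value and the coefficients in \eqref{eq:G}.

\begin{lemma}
	\label{lem:initial}
	There is a constant $\ell\in(0,L/2]$ such that each $G^j_0$ extends smoothly
	to the disc $|w-\phi^j_0|<2\ell$.
	Moreover $\max_jG^j_0\ge-A$ at all heights in $(0,T+3]$.
\end{lemma}

\begin{proof}
	The map $\log\Psi_0$ takes the lower half-plane conformally onto the right half-plane
	minus a periodic family of horizontal segments.
	By Schwarz reflection, as for any polygon \cite[Chapter 6]{ahlfors},
	near each real $w_*$ we have $\Psi_0'(w)=(w-w_*)^{\nu-1}h(w)$,
	where $h$ is analytic and non-zero and $\nu\pi$ is the interior angle at the image of $w_*$.
	Here $\nu=2$ at the tips, $\nu=\frac12$ at the bases of the slits, and $\nu=1$ elsewhere.
	This gives the first claim.
	It also shows that each point of the closed strip of heights $[0,T+3]$
	has a neighbourhood on which some $G^j_0$ is bounded below.
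	The second claim follows by periodicity and compactness.
\end{proof}

\begin{lemma}
	\label{lem:cone}
	There are constants $\delta,A_0>0$ and a compact set $U\subset\C/2\pi\Z$
	such that the following hold for every trajectory and index $j$ with $|u_t|\le\delta$.
	\begin{enumerate}
		\item[(a)] $\|a_s\|\le A(b_s+|a_t|+J)$ for all $s\le t$.
		\item[(b)] $u_s\in U$ for all $s\le t$.
		For $u\in U$ and $L$-separated angles $\phi$,
		the function $G^j_0(\phi^j_0+u)$ and the coefficients of $p^1,\dots,p^k$
		in \eqref{eq:y} and \eqref{eq:G} are bounded Lipschitz functions of $(u,\phi)$.
		\item[(c)] $|G^j_t(w_t)|\le A_0$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) Fix $s$ and put $\rho=b_s+|a_t|+J$, so that $b_r\le\rho$ for $r\in[s,t]$.
	While $|a_r|\le L/2$, the sum in \eqref{eq:u} is $O(|u_r|)$ by Lemma~\ref{lem:separation},
	and $\Re v_j$ has the sign of $a_r$ by \eqref{eq:cot}.
	Hence $\frac{\d}{\d r}|a_r|\ge-A(|a_r|+\rho)$ between jumps.
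	Gr\"onwall's inequality, applied backwards from $t$, gives $|a_r|\le A_1\rho$
	as long as $|a|\le L/2$ on $(r,t]$, where $A_1\ge1$ is a constant.
	If $A_1\rho<L/2$ then this condition persists down to $r=s$.
	Otherwise (a) is trivial, since $\|a_s\|\le\pi$.

	(b) Let $A$ be the constant in (a), and take $\delta$ and $\cp$ so small that
	$A(\delta+J)\le\ell/2$. Then $u_s$ lies in
	\[
		U=\big\{a-ib:\ 0\le b\le T+3,\ \text{and either }\|a\|\le\ell\text{ or }b\ge\ell/(2A)\big\}.
	\]
	For $u\in U$ and $l\ne j$, the point $u+\phi^j-\phi^l$ is not a pole of $v$.
	By this and Lemma~\ref{lem:initial},
	the functions in question are smooth near the compact set of allowed $(u,\phi)$,
	taken modulo $2\pi$. So they are bounded and Lipschitz on it.

	(c) Integrate \eqref{eq:G}, using (b) and the bound on the jumps.
\end{proof}

\section{Removing the regularisation}
\label{sec:regularisation}

In this section the chain is the ALE.
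We fix $t=n\cp<T$ and work on the event $\{t\le\tau\}$, which belongs to $\mathcal F_n$.
Let
\[
	q^j_n=\P\big[\,\|\theta_{n+1}-\phi^j_t\|\le D\ \big|\ \mathcal F_n\big].
\]
These $k$ events are disjoint by Lemma~\ref{lem:separation}.

\begin{proposition}
	\label{prop:attach}
	There are $x_1,\dots,x_k\in[-D,D]$ and $\eps_n\in[0,A\cp^{1+\kappa}]$ such that
	\[
		q_n=(1-\eps_n)P(\tilde g_n),
		\qquad\text{where}\quad
		\tilde g^j_n=G^j_t(\phi^j_t+x_j-i\sigma).
	\]
	Consequently $\P[\tau<T]\le A\cp^\kappa$.
\end{proposition}

This follows from a lower bound on the derivative
which covers all the old particles at once.

\begin{lemma}
	\label{lem:lower}
	For all $\theta\in\R$ we have
	$|\Psi_t'(\theta-i\sigma)|\ge A^{-1}\min_j\|\theta-\phi^j_t\|$.
\end{lemma}

\begin{proof}
	Take the trajectory with $w_t=\theta-i\sigma$, and let $H_s=\max_jG^j_s(w_s)$.
	Between jumps $H$ is absolutely continuous,
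	and at almost every $s$ its derivative is given by \eqref{eq:G}
	for an index $j$ attaining the maximum.
	By \eqref{eq:cot}, $\phi^j_s$ is then an angle nearest to $\Re w_s$.
	So all other angles are at distance at least $L/2$ from $\Re w_s$,
	and the right-hand side of \eqref{eq:G} is bounded.
	The jumps of $H$ add up to at most $kJ$,
	and $H_0\ge-A$ by Lemma~\ref{lem:initial}.
	Hence $H_t\ge-A$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:attach}]
	By the mean value theorem for integrals, there is $x_j\in[-D,D]$ with
	\[
		\int_{-D}^D|\Psi_t'(\phi^j_t+x-i\sigma)|^{-\eta}\,\d x=Ie^{-\eta\tilde g^j_n},
		\qquad\text{where}\quad
		I=\int_{-D}^D\Big|2\sin\frac{x-i\sigma}2\Big|^{-\eta}\d x .
	\]
	Restricting to $|x|\le\sigma$ shows that $I\ge\sigma^{1-\eta}/A$,
	and $|\tilde g^j_n|\le A_0$ by Lemma~\ref{lem:cone}(c).
	By Lemma~\ref{lem:lower}, the integral of $|\Psi_t'(\theta-i\sigma)|^{-\eta}$
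	over the complement of these $k$ arcs is at most
	$A\int_D^\infty x^{-\eta}\,\d x\le AD^{1-\eta}$.
	So the conditional probability $\eps_n$ of missing all the arcs satisfies
	\[
		\eps_n\le A(\sigma/D)^{\eta-1}\le A\cp^{(\gamma-4)(\eta-1)/2}=A\cp^{1+\kappa},
	\]
	and the arcs share the remaining probability in the proportions $P(\tilde g_n)$.
	Summing over $n<T/\cp$ gives the bound on $\P[\tau<T]$.
\end{proof}

\section{Lipschitz bound on the tip weights}
\label{sec:lipschitz}

Let $p_*=k^{-1}e^{-2\eta A_0}$.
By Lemma~\ref{lem:cone}(c), every geodesic chain for which the limits \eqref{eq:g} exist
has $P^j(g_t)\ge p_*$. In particular the weights of an LPM are at least $p_*$.

In this section we compare an arbitrary chain
with a geodesic chain whose weights are all at least $p_*$.
Quantities belonging to the latter carry a bar.
We measure the distance between the two by
\[
	E(t)=\max_l\,\sup_{s\le t}\left|\int_0^s(p^l_r-\bar p^l_r)\,\d r\right| .
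\]

\begin{proposition}
	\label{prop:lipschitz}
	We have
	\begin{equation}
		\label{eq:phi-bound}
		|\phi_s-\bar\phi_s|\le A\big(E(t)+J\big)\qquad(0\le s\le t).
	\end{equation}
	The limits $\bar g^j_{t'}$ in \eqref{eq:g} exist for all $t'\in[0,T]$.
	If $0<t\le t'\le T$, then every trajectory $(w_s)_{s\le t}$ of the first chain
	with $|w_t-\phi^j_t|\le\delta$ satisfies
	\begin{equation}
		\label{eq:G-bound}
		|G^j_t(w_t)-\bar g^j_{t'}|
		\le\frac{A}{\sqrt t}\Big(E(t)+J+|w_t-\phi^j_t|+(t'-t)\Big).
	\end{equation}
\end{proposition}

\begin{corollary}
	\label{cor:wellposed}
	Exactly one geodesic chain on $[0,T]$ satisfies \eqref{eq:lpm}.
\end{corollary}

Equations \eqref{eq:phi}, \eqref{eq:y} and \eqref{eq:G} are linear in the weights,
so we can treat all three with the following observation.

\begin{lemma}
	\label{lem:parts}
	Let $X^l$ be bounded measurable functions on $[0,t]$,
	and let $\bar X^l$ be continuous functions
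	with supremum norm and total variation at most $V$.
	For $0\le s_1\le s_2\le t$,
	\[
		\left|\sum_l\int_{s_1}^{s_2}\big(p^l_rX^l_r-\bar p^l_r\bar X^l_r\big)\,\d r\right|
		\le\int_{s_1}^{s_2}\max_l|X^l_r-\bar X^l_r|\,\d r+3kVE(t).
	\]
\end{lemma}

\begin{proof}
	Write $pX-\bar p\bar X=p(X-\bar X)+(p-\bar p)\bar X$
	and integrate the second term by parts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lipschitz}]
	By Lemma~\ref{lem:separation}, the coefficients in \eqref{eq:phi}
	are bounded and Lipschitz. So Lemma~\ref{lem:parts} gives
	\[
		|\phi_s-\bar\phi_s|\le A\int_0^s|\phi_r-\bar\phi_r|\,\d r+A\big(E(t)+J\big),
	\]
	and \eqref{eq:phi-bound} follows from Gr\"onwall's inequality.

	For small $\eps>0$, let $(\bar w_s)_{s\le t'}$ be the trajectory of the second chain
	with $\bar u_{t'}=-i\eps$.
	By Lemma~\ref{lem:cone}(a) we have $\|\bar u_s\|\le A\bar b_s$.
	Keeping only the $j$th term in the imaginary part of \eqref{eq:flow}, we get
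	\[
		-\frac{\d}{\d s}\bar b_s\ge\frac{p_*\sinh\bar b_s}{2|\sin(\bar u_s/2)|^2}
		\ge\frac1{A\bar b_s},
		\qquad\text{and so}\qquad
		\bar b_s\ge\frac{\sqrt{t-s}}{A}\quad(0\le s\le t).
	\]
	This has two consequences.
	First, $|\frac{\d}{\d s}\bar u_s|\le A/\sqrt{t-s}$ by \eqref{eq:u},
	so $(\bar u,\bar\phi)$ has total variation at most $A$ on $[0,t]$.
	By Lemma~\ref{lem:cone}(b) we may therefore apply Lemma~\ref{lem:parts},
	with $V\le A$, to \eqref{eq:y} and \eqref{eq:G}.
	Second, $\|u_s+\bar u_s\|\ge\bar b_s$, so \eqref{eq:sin-add} gives
	\begin{equation}
		\label{eq:u-from-y}
		\|u_s-\bar u_s\|\le\frac{A|y_s-\bar y_s|}{\sqrt{t-s}}\qquad(0\le s<t).
	\end{equation}

	Put $\rho=E(t)+J+|u_t|+(t'-t)+\eps$.
	Since the right-hand sides of \eqref{eq:y} and \eqref{eq:G} are bounded,
	$\bar y_s$ and $\bar G^j_s(\bar w_s)$ change by at most $A\rho$ on $[t,t']$.
	In particular $|y_t|+|\bar y_t|\le A\rho$.
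	Integrating \eqref{eq:y} over $[s,t]$ for both chains,
	and using Lemma~\ref{lem:parts}, \eqref{eq:phi-bound} and \eqref{eq:u-from-y}, we obtain
	\[
		|y_s-\bar y_s|\le A\rho+A\int_s^t\|u_r-\bar u_r\|\,\d r
		\le A\rho+A\int_s^t\frac{|y_r-\bar y_r|}{\sqrt{t-r}}\,\d r .
	\]
	Here $t$ is fixed and $(t-r)^{-1/2}$ is integrable,
	so the ordinary Gr\"onwall inequality gives $|y_s-\bar y_s|\le A\rho$.
	Hence $\|u_s-\bar u_s\|\le A\rho/\sqrt{t-s}$.
	Now integrate \eqref{eq:G} over $[0,t]$ in the same way.
	Both chains have the same function $G^j_0$, so
	\[
		|G^j_t(w_t)-\bar G^j_{t'}(\bar\phi^j_{t'}-i\eps)|
		\le A\|u_0-\bar u_0\|+A\int_0^t\|u_r-\bar u_r\|\,\d r+A\rho
		\le\frac{A\rho}{\sqrt t}.
	\]
	Taking the two chains to be equal and $t=t'$ shows that
	$\bar G^j_{t'}(\bar\phi^j_{t'}-i\eps)$ is Cauchy as $\eps\downarrow0$.
	So $\bar g^j_{t'}$ exists for $t'>0$,
	and it exists for $t'=0$ by Lemma~\ref{lem:initial}.
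	Letting $\eps\downarrow0$ in the general case gives \eqref{eq:G-bound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wellposed}]
	The weights with all entries at least $p_*$ form a non-empty closed subset
	of $L^1([0,T];\R^k)$.
	The map $\Gamma(p)_t=P(g_t)$, computed from the geodesic chain with weights $p$,
	sends this set to itself;
	note that $g$ is measurable, being a pointwise limit of continuous functions.
	The fixed points of $\Gamma$ are the solutions of \eqref{eq:lpm}.
	By \eqref{eq:G-bound},
	\[
		|\Gamma(p)_t-\Gamma(\bar p)_t|\le\frac A{\sqrt t}\int_0^t|p_s-\bar p_s|\,\d s .
	\]
	By iteration, $\Gamma^n$ has Lipschitz constant at most $(2A\sqrt T)^n/n!$ in $L^1$.
	This is less than $1$ for large $n$, so $\Gamma$ has a unique fixed point.
\end{proof}

\section{Proof of main theorem}
\label{sec:proof}

We apply Section~\ref{sec:lipschitz} with the ALE as the first chain
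and the LPM as the second.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	For $n\le\lceil T/\cp\rceil$ let
	\[
		M^j_n=\cp\sum_{\substack{0\le m<n\\ m\cp\le\tau}}
		\Big(\mathbf 1\big\{\|\theta_{m+1}-\phi^j_{m\cp}\|\le D\big\}-q^j_m\Big),
		\qquad
		W=\cp^{1/2}+\max_{j,n}|M^j_n| .
	\]
	Each $M^j$ is a martingale with increments bounded by $\cp$,
	so $\E W^2\le A\cp$ by Doob's inequality.
	By Proposition~\ref{prop:attach} we have $\P[\tau<T]\le A\cp^\kappa$.
	By Markov's inequality, it is therefore enough to show that on $\{\tau=T\}$
	both distances in the theorem are at most $AW$.
	We work on this event from now on.

	Let $s\in[\cp,T)$ and $n=\rdown{s/\cp}$.
	Apply \eqref{eq:G-bound} with $t=n\cp\ge s/2$ and $t'=s$
	at the points $\phi^j_t+x_j-i\sigma$ of Proposition~\ref{prop:attach}.
	Since $\bar p_s=P(\bar g_s)$ and $P$ is Lipschitz, this gives
	\[
		|q_{\rdown{s/\cp}}-\bar p_s|\le\frac A{\sqrt s}\big(E(s)+\cp^{1/2}\big).
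	\]
	The same bound holds trivially for $0<s<\cp$.
	For every $t\le T$ we have
	\[
		\int_0^t(p^j_s-\bar p^j_s)\,\d s
		=M^j_{\rdown{t/\cp}}+\int_0^t\big(q^j_{\rdown{s/\cp}}-\bar p^j_s\big)\,\d s+O(\cp),
	\]
	and therefore
	\[
		E(t)\le AW+A\int_0^t\frac{E(s)}{\sqrt s}\,\d s .
	\]
	Gr\"onwall's inequality and \eqref{eq:phi-bound} now give
	\begin{equation}
		\label{eq:final}
		E(T)+\sup_{s\le T}|\phi_s-\bar\phi_s|\le AW .
	\end{equation}

	If $\|\varphi\|_\infty+\|\varphi\|_{\mathrm{Lip}}\le1$,
	apply Lemma~\ref{lem:parts} with $X^l_s=\varphi(e^{i\phi^l_s},s)$
	and $\bar X^l_s=\varphi(e^{i\bar\phi^l_s},s)$.
	Together with \eqref{eq:final}, this shows that
	$d_{\mathrm{BW}}(\mu^{\ale},\mu^{\lpm})\le AW$.

	Finally, fix $R>1$ and allow $A$ to depend on $R$.
	Let $t\le T$, and solve \eqref{eq:flow} for the two chains
	from a common point $w_t=\bar w_t$ of height $\log R$.
	By \eqref{eq:height}, both solutions stay at heights in $[\log R,\log R+T+2]$,
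	where $v$ and $\Psi_0$ are bounded and Lipschitz.
	Lemma~\ref{lem:parts} with $X^l_s=v(w_s-\phi^l_s)$
	and $\bar X^l_s=v(\bar w_s-\bar\phi^l_s)$, together with \eqref{eq:final}, gives
	\[
		|w_s-\bar w_s|\le AW+A\int_s^t|w_r-\bar w_r|\,\d r .
	\]
	Hence $|\Psi_0(w_0)-\Psi_0(\bar w_0)|\le AW$,
	that is, $|\Phi^{\ale}_t-\Phi^{\lpm}_t|\le AW$ on $|z|=R$.
	The difference of the two maps is bounded at $\infty$,
	so the maximum principle extends this bound to $|z|\ge R$.
\end{proof}

\end{document}
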